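\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\that}{\hat{T}}
\newcommand{\what}{\hat{w}}
\DeclareMathOperator{\Top}{Top}

\title{All-Norm Tree Covers by Halving Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider covering a finite metric space by $k$ trees, where a cover is
judged by a monotone symmetric norm of its vector of tree weights.
Kaul, Luo, Mnich and R\"oglin (STACS 2025) showed how to compute, in polynomial
time, one cover that is within a constant factor of the optimum for all such
norms. Their key theorem allows each tree to be tied to a prescribed depot.
Its proof passes through a chain of reductions and bounds the factor by $10^6$.

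We give a short, direct proof of this theorem with factor $26$.
The algorithm doubles a minimum spanning forest and keeps halving the resulting
tours while the pieces can be matched to nearby depots.
The analysis consists of an exchange argument and one application of Hall's
theorem. We also give a short proof of the companion theorem without depots,
with factor $8$. Both algorithms are combinatorial and return node-disjoint trees.
\end{abstract}

\section{Introduction}

A basic task in clustering and routing is to divide a metric space $(V,d)$
among $k$ agents, each of which pays for a tree connecting its share.
Minimizing the total payment is a minimum spanning forest problem.
Minimizing the largest payment is the $\mathsf{NP}$-hard
{\sc Min-Max Tree Cover} problem. For the latter, Even et al.~\cite{even} and
Arkin, Hassin and Levin~\cite{arkin} obtained factor $4$, Khani and
Salavatipour~\cite{khani} obtained factor $3$, and Qiao et al.~\cite{qiao}
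recently reached factor $3$ with node-disjoint trees.
Even et al.\ also gave a $4$-approximation for the version in which every agent
has a fixed \emph{depot} that its tree must contain.

A cover that is optimal for one of these two objectives can be poor for the
other. Kaul, Luo, Mnich and R\"oglin~\cite{kaul} therefore asked for a single
cover that serves all reasonable objectives.
A norm $f$ on $\mathbb{R}^k$ is \emph{monotone} if $f(a)\le f(b)$ whenever
$0\le a\le b$ coordinatewise, and \emph{symmetric} if it is invariant under
permuting coordinates. The $\ell_p$-norms, $1\le p\le\infty$, are examples.

\begin{definition}[All-norm approximation]
A tree cover $T_1,\dots,T_k$ is an \emph{all-norm $c$-approximation} if
\[
  f\bigl(w(T_1),\dots,w(T_k)\bigr)\le
  c\cdot f\bigl(w(\that_1),\dots,w(\that_k)\bigr)
\]
for every monotone symmetric norm $f$ and every tree cover
$\that_1,\dots,\that_k$ of the same instance.
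Here $w(T)$ is the total length of the edges of $T$.
\end{definition}

Kaul et al.\ proved that all-norm $O(1)$-approximations can be found in
polynomial time, both without and with depots.
Without depots they obtain the factor $24$, which a refined analysis lowers to
$14$, and to $9$ for $\ell_p$-norms.
With depots they state a factor below $10^6$, which they did not try to optimize.
We know of no other proof of either result.

\subsection{Our contributions}

We reprove both approximation theorems of~\cite{kaul}; the hardness results of
that paper are not our subject. For the first theorem we keep the algorithm
of~\cite{kaul} in essence. In place of its classification of components and its
global counting arguments, we prove one inequality that holds for every component.

\begin{theorem}\label{thm:nodepots}
{\sc All-Norm Tree Cover} admits a polynomial-time all-norm $8$-approximation.
The trees returned are node-disjoint.
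\end{theorem}

Our main contribution is a new algorithm and proof for the harder theorem.

\begin{theorem}\label{thm:depots}
{\sc All-Norm Tree Cover with Depots} admits a polynomial-time all-norm
$26$-approximation. The trees returned are node-disjoint.
\end{theorem}

The proof in~\cite{kaul} sorts the nodes into layers by distance from the
depots, separates odd from even layers, and clusters each layer.
It then shows that any cover can be rebuilt to respect these clusters, rounds
the cluster weights, and alternates matching and merging at every scale.
A last argument combines the lower bounds from the different scales.
We need none of these reductions. Our proof has three steps:
\begin{enumerate}
\item We double a minimum spanning forest rooted at the depots.
  Any competing tree of weight $x$ accounts for a part of the resulting tours
  that has length at most $2x$ and lies within distance $2x$ of its depot.
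\item We halve pieces of the tours, longest first, while the pieces can be
  matched to distinct depots, each no farther from its piece than that piece is long.
\item If a long piece cannot be halved, Hall's theorem shows that depots are
  scarce. By the first step, the competitor must then have heavy trees as well.
\end{enumerate}

Several ingredients are known. Cutting up a rooted spanning forest, matching
the parts to depots and arguing by Hall's theorem is the method of Even et
al.~\cite{even}, who use one scale. Kaul et al.~\cite{kaul} already charge
failed matchings to heavy trees of the competitor.
Splitting tours goes back to Frederickson, Hecht and Kim~\cite{fhk} and is used
for tree covers in~\cite{arkin}. The first step rests on Bird's cost
allocation~\cite{bird,granot}. What we add is the halving rule and its analysis.
The rule lets every piece find its own scale, which makes layers unnecessary.

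\section{Preliminaries}

Let $(V,d)$ be a finite metric space with rational distances and $|V|\ge2$,
viewed as a complete graph. We write $x^+=\max\{x,0\}$.

\begin{definition}[Tree cover]
A \emph{tree cover} of size $k\le |V|$ is a family of $k$ trees whose node sets
have union $V$. Given a nonempty set $D\subseteq V$ of $k$ depots, a
\emph{tree cover with depots} is a tree cover $(T_o)_{o\in D}$ with
$o\in V(T_o)$ for all $o\in D$.
\end{definition}

Thus competing trees may overlap and may pass through other depots, while ours
will be disjoint. Our theorems therefore also hold if each tree must contain
exactly one depot, or if solutions are partitions of $V$ priced by minimum
spanning trees.

For $a\in\mathbb{R}^k_{\ge0}$, let $\Top_\ell(a)$ be the sum of the $\ell$
largest entries of $a$. For every $t\ge0$ we have $a_i\le t+(a_i-t)^+$, and so
\begin{equation}\label{eq:top}
  \Top_\ell(a)\le \ell t+\sum_i (a_i-t)^+,
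\end{equation}
with equality when $t$ is the $\ell$-th largest entry (cf.~\cite{ogryczak}).
As in~\cite{goel,kaul}, we handle all norms at once by a classical fact on
majorization.

\begin{lemma}[Fan~\cite{fan}; see also~\cite{moa}]\label{lem:fan}
Let $a,b\in\mathbb{R}^k_{\ge0}$ and $c>0$.
If $\Top_\ell(a)\le c\Top_\ell(b)$ for $\ell=1,\dots,k$, then $f(a)\le cf(b)$
for every monotone symmetric norm $f$.
\end{lemma}

The \emph{tour} of a tree $T$ is a closed depth-first walk, which traverses
each edge twice. Parametrizing it by length, we identify it with an interval of
length $2w(T)$, whose elements we call \emph{points}.
A \emph{piece} is a closed subinterval $P$, and $|P|$ is its length.
A piece may begin or end in the middle of an edge.
Any set of nodes visited by $P$ can be joined in the order of first visits.
By the triangle inequality, this \emph{shortcut path} has weight at most $|P|$.

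A \emph{minimum rooted forest} for $D$ is a lightest edge set that connects
every node to some depot. It is found by contracting $D$ and computing a
minimum spanning tree. Each component contains exactly one depot, which we take
as its root. For $v\in V\setminus D$, let $e_v$ be the edge from $v$ to its parent.

\begin{lemma}[Bird~\cite{bird}; Granot and Huberman~\cite{granot}]\label{lem:bird}
Every tree $T$ that contains a depot satisfies
$\sum_{v\in V(T)\setminus D} d(e_v)\le w(T)$.
\end{lemma}
\begin{proof}
Remove these edges $e_v$ from the forest and add the edges of $T$.
From any node we can still follow parent edges until we reach a depot or a node
of $T$. So every node remains connected to a depot, and by minimality the
weight has not decreased.
\end{proof}

\section{Simultaneous Approximation without Depots}\label{sec:nodepots}

The following algorithm is that of~\cite{even,kaul}, except that it cuts tours,
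as in~\cite{arkin}, instead of trees.
\begin{enumerate}
\item Compute a minimum spanning tree $M$ of $V$.
\item Find $R>0$, a spanning forest $F\subseteq M$, and positive integers $n_C$
  for the components $C$ of $F$, such that $\sum_C n_C=k$ and
  \begin{enumerate}
  \item edges of $F$ have length at most $R$, and edges of $M\setminus F$ have
    length at least $R$;
  \item $2R(n_C-1)\le w(C)\le 2Rn_C$ for every $C$.
  \end{enumerate}
\item Cut the tour of each $C$ into $n_C$ pieces of length $2w(C)/n_C$.
  Give every node to one piece that visits it, and return the $k$ shortcut paths.
\end{enumerate}
If a path is empty, we give it an end node taken from a path with at least two
nodes; this increases no weight. Step~2 is carried out in
Section~\ref{sec:exactlyk}.

Fix any tree cover of size $k$, with weights $\what=(\what_1,\dots,\what_k)$.

\begin{lemma}\label{lem:nodepots}
For every $t\ge0$ we have
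$\sum_C \bigl(w(C)/4-n_Ct\bigr)^+\le\sum_j(\what_j-t)^+$.
\end{lemma}
\begin{proof}
For $t\ge R/2$ the left side vanishes by~(b), so let $t<R/2$.
Call $(w(T)-t)^+$ the \emph{excess} of a tree $T$.
Nodes in different components of $F$ are at distance at least $R$, by~(a) and
the minimality of $M$. Delete the edges between such nodes from the competing
trees, one at a time. Each deletion turns a tree of weight at least $x+y+R$
into two trees of weights $x$ and $y$. It thus adds one tree and lowers the
total excess by at least $R-t\ge R/2$.

Suppose that in the end $m_C$ trees, of total excess $E_C$, lie in $V(C)$.
There were $\sum_C(m_C-n_C)$ deletions, so
\[
  \sum_j(\what_j-t)^+\ge\sum_C\Delta_C,
  \qquad\text{where } \Delta_C:=E_C+(m_C-n_C)R/2 .
\]
Fix $C$, write $w=w(C)$, and drop the index $C$. We show $\Delta\ge(w/4-nt)^+$.

The $m$ trees cover $V(C)$ and can be joined by at most $m-1$ edges of $C$.
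Being a subtree of $M$, the tree $C$ is a minimum spanning tree of $V(C)$.
By~(a) and~(b), the $m$ trees therefore weigh at least
$w-(m-1)R\ge w/2+(n-m)R$ in total.
Hence $E\ge w/2+(n-m)R-mt$, and since $E\ge0$,
\begin{equation}\label{eq:delta}
  \Delta\ge E/2+(m-n)R/2\ge w/4-mt/2 .
\end{equation}
The bound $\Delta\ge w/4-nt$ follows from~\eqref{eq:delta} if $m\le 2n$, and
from $\Delta\ge nR/2\ge w/4$ otherwise.
The bound $\Delta\ge0$ is clear if $m\ge n$. Otherwise it follows
from~\eqref{eq:delta}, because $w/4\ge(n-1)R/2\ge mt$.
\end{proof}

Let $a$ be the vector of the $k$ piece lengths.
The left side in Lemma~\ref{lem:nodepots} equals $\sum_i(a_i/8-t)^+$.
Taking $t$ to be the $\ell$-th largest entry of $\what$, we get from~\eqref{eq:top}
\[
  \tfrac18\Top_\ell(a)\le \ell t+\sum_i(a_i/8-t)^+
  \le \ell t+\sum_j(\what_j-t)^+=\Top_\ell(\what).
\]
By Lemma~\ref{lem:fan}, the paths form an all-norm $8$-approximation.

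\subsection{Reaching exactly \texorpdfstring{$k$}{k} trees}\label{sec:exactlyk}

Like Kaul et al., we sweep over $R$.
Start with $F=M$, $R=w(M)$ and $n_M=1$, so that (a) and (b) hold.
While $\sum_Cn_C<k$, lower $R$ as far as (a) and (b) permit.
Since $k\le|V|$, the forest still has an edge, so $R$ stays positive.
Then make one of two moves.
\begin{itemize}
\item If $w(C)=2Rn_C$ for some $C$, increase $n_C$ by one.
\item Otherwise some component $C$ has an edge of length $R$. Delete it, and
  give the new components $C_1,C_2$ the values
  $n_{C_i}=1+\lfloor w(C_i)/(2R)\rfloor$.
  As $w(C_1)+w(C_2)<2Rn_C$, we have $n_{C_1}+n_{C_2}\le n_C+1$.
\end{itemize}
Both moves preserve (a) and (b), and raise $\sum_Cn_C$ by at most one.
There are fewer than $|V|$ deletions, and fewer than $k$ increments in a row.
So the process stops within $k|V|$ moves with $\sum_Cn_C=k$.
This proves Theorem~\ref{thm:nodepots}.

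\section{Simultaneous Approximation with Depots}\label{sec:depots}

This section does not use Section~\ref{sec:nodepots}.
Take a minimum rooted forest, let $F_o$ be the component of depot $o$, and let
$W_o$ be its tour. We ignore tours of length zero.
For each depot $o$, extend $d(o,\cdot)$ from the nodes to the points of all
tours by linear interpolation along the edges. By the triangle inequality,
moving a distance $s$ along a tour changes $d(o,\cdot)$ by at most $s$.
The \emph{neighbours} of a piece $P$ are the depots in
\[
  N(P):=\{o\in D : d(o,x)\le |P| \text{ for some point } x\in P\},
\]
and $N(\mathcal X):=\bigcup_{P\in\mathcal X}N(P)$ for a set $\mathcal X$ of pieces.

We maintain a subdivision of the tours into pieces that overlap only in
endpoints. A piece is \emph{proper} if it is not a whole tour.
The subdivision is \emph{feasible} if its proper pieces can be matched to
distinct depots, each piece to one of its neighbours.
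A piece \emph{can be halved} if replacing it by its two halves gives a feasible
subdivision. The algorithm is as follows.
\begin{enumerate}
\item Start with the whole tours. This subdivision is feasible, as it has no
  proper piece.
\item While some piece can be halved, halve a longest such piece.
\item Match the proper pieces to distinct neighbours, and give every non-depot
  node to one piece that visits it. Build the tree $T_o$ from the node $o$ as follows.
  If $W_o$ is uncut, add $F_o$. If $o$ is matched to a piece $P$ that was given
  some nodes, add their shortcut path and an edge from $o$ to its first node.
\end{enumerate}
The trees $T_o$ partition $V$. Moreover, a depot $o\in N(P)$ is within distance
$2|P|$ of every node visited by $P$. Hence
\begin{equation}\label{eq:cost}
  w(T_o)\le \tfrac12|W_o|+3|P|,
\end{equation}
where the first term is present only if $W_o$ is uncut, and the second only if
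$o$ is matched to a piece~$P$.

Each halving increases the number of proper pieces, which is at most $k$ by
feasibility. So there are at most $k$ halvings, and the algorithm solves
$O(k^2)$ bipartite matching problems.
Cut points on $W_o$ are multiples of $|W_o|/2^k$, and the minimum of
$d(o,\cdot)$ on a piece is attained at a node or an endpoint.
The running time is thus polynomial.

Now fix any tree cover with depots $(\that_o)_{o\in D}$, with weights
$\what_o=w(\that_o)$. Let $S_o$ be the set of points at which the tours
traverse an edge $e_v$ with $v\in V(\that_o)\setminus D$.
Since the trees $\that_o$ cover $V$, the sets $S_o$ cover all tours.
Writing $|\cdot|$ for total length, we have
\begin{equation}\label{eq:share}
  |S_o|\le 2\what_o
  \qquad\text{and}\qquad
  d(o,x)\le 2\what_o \quad\text{for all } x\in S_o .
\end{equation}
The first bound is Lemma~\ref{lem:bird}, as each edge is traversed twice.
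For the second, a point $x$ on such an edge $e_v$ has $d(o,x)\le d(o,v)+d(e_v)$.
Here $d(o,v)\le\what_o$ because $\that_o$ contains $o$ and $v$, and
$d(e_v)\le\what_o$ by Lemma~\ref{lem:bird}.

We use nothing else about the competitor. The next lemma charges our long
pieces to its heavy trees.

\begin{lemma}\label{lem:halving}
Let $t\ge0$ and $H:=\sum_{o:\,\what_o>t}\what_o$.
The pieces $P$ of the final subdivision satisfy
\[
  \sum_P\bigl(|P|-4t\bigr)^+\le 4H .
\]
\end{lemma}
\begin{proof}
Halving never increases the left side. So it suffices to prove the bound at the
first moment when no piece longer than $4t$ can be halved.
Let $\mathcal L$ be the set of pieces longer than $4t$ at this moment,
$\mathcal P$ the set of proper pieces, and $\mu\colon\mathcal P\to D$ a matching
that witnesses feasibility. Only pieces longer than $4t$ have been halved so
far, so every piece in $\mathcal P$ is longer than $2t$.

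Let $P\in\mathcal L$. Since $P$ cannot be halved, Hall's theorem gives a set of
pieces with fewer neighbours than members, consisting of some
$\mathcal Y_P\subseteq\mathcal P\setminus\{P\}$ and at most two halves of $P$.
It contains at least one half, say $P'$, because $\mu$ matches $\mathcal Y_P$.
Thus $|N(\mathcal Y_P\cup\{P'\})|\le|\mathcal Y_P|+1$.
This neighbourhood contains the $|\mathcal Y_P|$ depots $\mu(\mathcal Y_P)$,
and hence at most one other depot. Put
\[
  \mathcal Y:=\bigcup_{P\in\mathcal L}\mathcal Y_P,
  \qquad
  \mathcal X:=\mathcal Y\cup\{P' : P\in\mathcal L\}.
\]
Then $N(\mathcal X)$ consists of $\mu(\mathcal Y)$ and at most $|\mathcal L|$
other depots, so $|N(\mathcal X)|\le|\mathcal Y|+|\mathcal L|$.

We estimate the length of the union $U$ of the pieces in $\mathcal X$ in two ways.
First, $U$ contains the chosen halves $P'$. Each $Q\in\mathcal Y$ contributes a
further length of at least $2t$: its other half if $Q\in\mathcal L$, and all of
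$Q$ otherwise. Hence
\[
  |U|\ge\sum_{P\in\mathcal L}|P|/2+2t\,|\mathcal Y| .
\]
Second, $U$ is covered by the sets $S_o$. By~\eqref{eq:share}, those with
$\what_o>t$ have total length at most $2H$.
If $\what_o\le t$, then $S_o$ has length at most $2t$ and lies within distance
$2t$ of $o$. As all pieces in $\mathcal X$ are longer than $2t$, such a set
meets $U$ only if $o\in N(\mathcal X)$. Hence
\[
  |U|\le 2H+2t\,|N(\mathcal X)|\le 2H+2t\,|\mathcal Y|+2t\,|\mathcal L| .
\]
Comparing the two estimates gives $\sum_{P\in\mathcal L}(|P|/2-2t)\le2H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depots}]
Fix $\ell\in\{1,\dots,k\}$ and let $t$ be the $\ell$-th largest entry of
$\what$. Then $\ell t\le\Top_\ell(\what)$ and $H\le\Top_\ell(\what)$.
In~\eqref{eq:cost}, bound the length of each piece $Q$ by $4t+(|Q|-4t)^+$.
Every final piece occurs in~\eqref{eq:cost} for exactly one depot.
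So for any set $A$ of $\ell$ depots, Lemma~\ref{lem:halving} gives
\[
  \sum_{o\in A}w(T_o)\le 14\,\ell t+3\sum_Q\bigl(|Q|-4t\bigr)^+
  \le 14\,\ell t+12H\le 26\Top_\ell(\what).
\]
The theorem follows from Lemma~\ref{lem:fan}.
\end{proof}

\end{document}
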